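\documentclass[a4paper]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{finalremarks}[theorem]{Final remarks}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\uc}{\mathscr{UC}_2}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title[Strong Arens irregularity of Fourier algebras]{Finite sets of representations and strong Arens irregularity of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known for which locally compact groups the Fourier algebra is strongly Arens irregular. Filali and Galindo, extending work of Lau and Losert and of Filali, Neufang and Sangani Monfared, proved that $A(G\times H)$ has this property for three classes of compact groups $G$ and every amenable group $H$ with local weight at most that of $G$. The classes consist of the groups whose local weight has uncountable cofinality, infinite products, and the connected groups with infinite dual rank. They also found the topological centres of $\uc(G\times H)^*$ and $C^*(G\times H)^\perp$.

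We give a short proof of their whole theorem. A single recursion, which moves the finite subsets of $\hG$ to disjoint positions by tensoring, serves for the three classes. A further argument shows that the theorem holds for every non-metrizable compact group $G$, which settles a case they left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arens \cite{Arens} extended the product of a Banach algebra $\mA$ to $\mA^{**}$ in two ways. When $\mA$ is commutative, both products have the same centre, and this centre contains $\mA$. If it contains nothing else, $\mA$ is called \emph{strongly Arens irregular}, a term due to Dales and Lau \cite{DaLa}.

For group algebras the centre problem was solved by Lau and Losert \cite{LaLo88}. For Fourier algebras the answer depends on the group. It is positive for discrete amenable groups \cite{LaLo93}, and negative for discrete groups with a non-abelian free subgroup \cite{Losert}. Countably infinite products of metrizable compact groups were treated by Lau and Losert \cite{LaLo05}. Compact groups whose local weight has uncountable cofinality were treated by Filali, Neufang and Sangani Monfared \cite{FNS}, with the factorization method of Neufang \cite{Ne04,Ne05}. Filali and Galindo \cite[Theorem 9.5]{FG} unified these two results, allowed larger products, and added the compact connected groups with infinite dual rank. Their theorem is our Theorem \ref{main}, and their proof is the closest to ours.

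Both proofs factorize operators in the group von Neumann algebra. This requires subsets $F_i$ exhausting $\hG$, and representations $\pi_i$, such that the sets $F_i\otimes\pi_i$ are pairwise disjoint. In \cite{FG} the $F_i$ form a chain: they are the duals of the quotients of $G$ by a transfinite chain of normal subgroups. Each class of groups needs its own chain and its own proof of disjointness, and most of the work lies there. For non-metrizable groups the chain comes from a theorem of Hu \cite{Hu}. For connected groups it is built from normal supplements and a study of the dual rank of quotients.

Our observation is that no chain is needed. The $F_i$ can be the \emph{finite} subsets of $\hG$. By Frobenius reciprocity each earlier choice then forbids only finitely many values of $\pi_i$, and disjointness follows by counting, whatever the group. All that is left to check for a given $G$ is one norm inequality. We prove it directly in $A(G\times H)$, so the factor $H$ needs no separate argument.

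After the notation of Section \ref{defs}, Section \ref{centres} derives the three topological centres from factorization, and Section \ref{fact} proves the factorization. The theorem of Filali and Galindo follows in Section \ref{app1}. Section \ref{app2}, which is not needed for that theorem, removes the condition on the cofinality. The origin of the borrowed ideas is recorded in the Notes.

\section{Some basic definitions and notation}\label{defs}

The local weight $w(\cdot)$ of a group is the least cardinality of a neighbourhood base at its identity. \emph{Throughout, $G$ is an infinite compact group, $\eta=w(G)$, and $H$ is an amenable locally compact group with $w(H)\le\eta$.} We put
\[\Gamma=G\times H\quad\text{and}\quad \mA=A(\Gamma).\]
Functions on $G$ are regarded as functions on $\Gamma$.

\subsection{Arens products}
The following standard facts can be found in \cite{Eymard,KaLa}. The Fourier algebra $\mA$ is a closed ideal of the Fourier--Stieltjes algebra $B(\Gamma)$. Its dual is the von Neumann algebra $VN(\Gamma)$ generated by the left regular representation $\lambda$. As $\Gamma$ is amenable, $\mA$ has an approximate identity $(e_\alpha)$ bounded by $1$, and $C^*(\Gamma)$ is the norm closure of $\lambda(C_c(\Gamma))$. The dual of $C^*(\Gamma)$ is $B(\Gamma)$, with $\langle u,\lambda(f)\rangle=\int uf$. Composition with a continuous homomorphism is a contraction between Fourier--Stieltjes algebras, and it is an isometry if the homomorphism is onto \cite[(2.20)]{Eymard}.

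For $a,b\in\mA$ and $T\in VN(\Gamma)$, let $\langle a\cdot T,b\rangle=\langle T,ab\rangle$. By Cohen's theorem the operators $a\cdot T$ form a closed subspace $\uc(\Gamma)$ of $VN(\Gamma)$. It contains $C^*(\Gamma)$, since $a\cdot\lambda(f)=\lambda(af)$. For $\Phi$ in $\mA^{**}$ or in $\uc(\Gamma)^*$, define $\Phi\cdot T\in VN(\Gamma)$ by
\[\langle\Phi\cdot T,a\rangle=\langle\Phi,a\cdot T\rangle .\]
This operator depends only on the restriction of $\Phi$ to $\uc(\Gamma)$, and it depends on $\Phi$ weak$^*$-continuously. Also $\Phi\cdot(a\cdot T)=a\cdot(\Phi\cdot T)$. The first Arens product, in $\mA^{**}$ and in $\uc(\Gamma)^*$, is given by
\[\langle\Psi\Phi,T\rangle=\langle\Psi,\Phi\cdot T\rangle.\]
We embed $B(\Gamma)$ in $\uc(\Gamma)^*$ by
\[\langle u,a\cdot T\rangle=\lim_\alpha\langle a\cdot T,ue_\alpha\rangle=\langle T,ua\rangle,\]
which extends the pairing with $C^*(\Gamma)$. The annihilator $C^*(\Gamma)^\perp$ is a weak$^*$-closed subalgebra of $\uc(\Gamma)^*$. Its closed unit ball, which is weak$^*$-compact, is denoted by $\BB$.

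If $\mathscr S$ is any of the algebras $\mA^{**}$, $\uc(\Gamma)^*$ or $C^*(\Gamma)^\perp$, its \emph{topological centre} is the set of $\Psi\in\mathscr S$ for which $\Phi\mapsto\Psi\Phi$ is weak$^*$-continuous on $\mathscr S$. For $\mA^{**}$ this is the algebraic centre.

\subsection{Representations}
Let $\hG$ be the set of classes of irreducible unitary representations of $G$. The weight of $G$ equals its local weight, so $|\hG|=\eta$ by \cite[(28.2)]{HR}. We identify a tensor product of representations with the finite set of its irreducible constituents, and we take unions to define $E\otimes F$ for $E,F\subseteq\hG$. A bar denotes conjugation. Frobenius reciprocity says that
\begin{equation}\label{frob}
\rho\in\sigma\otimes\pi\iff\pi\in\overline\sigma\otimes\rho .
\end{equation}
A \emph{unit coefficient} of $\pi$ is a function $x\mapsto\langle\pi(x)\xi,\zeta\rangle$ with $\|\xi\|=\|\zeta\|=1$. Such a function and its conjugate have norm at most $1$ in $B(\Gamma)$.

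Let $\sigma\in\hG$ have dimension $d_\sigma$ and character $\chi_\sigma$. By the Peter--Weyl theorem, the operators $d_\sigma\int_G\overline{\chi_\sigma(x)}\lambda(x,e)\,dx$ are orthogonal central projections of $VN(\Gamma)$ with sum $1$. The predual $\mA$ is therefore the $\ell^1$-direct sum of the corresponding subspaces $\mA_\sigma$. Here $a\in\mA_\sigma$ means that $a(\cdot,h)$ lies in the span of the coefficients of $\sigma$ for each $h\in H$. For $F\subseteq\hG$, let $\mA_F$ be the closed span of the $\mA_\sigma$ with $\sigma\in F$. Then
\begin{equation}\label{shift}
v\mA_F\subseteq\mA_{F\otimes\pi}\quad\text{for every coefficient $v$ of $\pi$.}
\end{equation}

\section{Factorizations of $VN(G\times H)$ and topological centres}\label{centres}

\begin{definition}
Let $\kappa$ be an infinite cardinal. We say that $VN(\Gamma)$ has the \emph{$\kappa$-factorization property} if, for every bounded family $(S_t)_{t<\kappa}$ in $VN(\Gamma)$, there are finitely many $T_1,\dots,T_m\in VN(\Gamma)$ and elements $\Phi_{tk}\in\BB$ with
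\[S_t=\sum_{k=1}^m\Phi_{tk}\cdot T_k\quad\text{for all }t<\kappa.\]
\end{definition}

We shall consider functionals $\Psi\in\mA^{**}=VN(\Gamma)^*$ such that
\begin{equation}\tag{C}\label{C}
\Phi\mapsto\langle\Psi,\Phi\cdot T\rangle\ \text{ is weak$^*$-continuous on $\BB$ for every $T\in VN(\Gamma)$.}
\end{equation}
Call $\Psi$ \emph{additive} on a family $(E_j)$ of orthogonal projections if $\langle\Psi,\sum_jE_j\rangle=\sum_j\langle\Psi,E_j\rangle$. The series on the right always converges absolutely. Recall that a bounded functional on a von Neumann algebra belongs to the predual if and only if it is additive on every such family \cite[Corollary III.3.11]{Tak}.

\begin{lemma}\label{add}
Let $\Psi\in\mA^{**}$.
\begin{enumerate}
\item If $\Psi$ satisfies \eqref{C} and $VN(\Gamma)$ has the $\kappa$-factorization property, then $\Psi$ is additive on every family of at most $\kappa$ orthogonal projections.
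\item If $\Psi$ is additive on every family of at most $\eta$ orthogonal projections, then $\Psi\in\mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a family has at most $\kappa$ finite partial sums. Factorize them, and let $K$ be the range of the map
\[\BB^m\to VN(\Gamma),\qquad(\Phi_k)_{k=1}^m\mapsto\sum_{k=1}^m\Phi_k\cdot T_k .\]
For the weak$^*$-topologies this is a continuous map from a compact space to a Hausdorff space. So $K$ is compact and the map is a quotient map onto $K$. By \eqref{C}, $\Psi$ is therefore weak$^*$-continuous on $K$. Since $K$ contains the partial sums, it contains their limit, and additivity follows.

(2) Let $V$ run through a base of at most $\eta$ compact neighbourhoods of the identity of $\Gamma$. The right translates of the functions $1_V$ span a dense subspace of $L^2(\Gamma)$, and $VN(\Gamma)$ commutes with right translations. Hence no non-zero projection in $VN(\Gamma)$ annihilates every $1_V$. In an orthogonal family $(E_j)$, only countably many members satisfy $E_j1_V\ne0$ for a given $V$. So the family has at most $\eta$ non-zero members, and $\Psi$ is additive on it.
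\end{proof}

\begin{theorem}\label{three}
Suppose that every $\Psi\in\mA^{**}$ satisfying \eqref{C} belongs to $\mA$. By Lemma \ref{add}, this holds when $VN(\Gamma)$ has the $\eta$-factorization property. Then the topological centres of $\mA^{**}$, $\uc(\Gamma)^*$ and $C^*(\Gamma)^\perp$ are $\mA$, $B(\Gamma)$ and $\{0\}$, respectively.
\end{theorem}

\begin{proof}
Let $\Psi$ be in the topological centre of $\mA^{**}$. Then $\Phi\mapsto\langle\Psi,\Phi\cdot T\rangle$ is weak$^*$-continuous on the unit ball of $\mA^{**}$. Restriction maps this compact ball continuously onto the unit ball of $\uc(\Gamma)^*$, so it is a quotient map. Hence \eqref{C} holds and $\Psi\in\mA$. The reverse inclusion holds for every Banach algebra.

Next let $\Psi\in\uc(\Gamma)^*$ be such that $\Phi\mapsto\Psi\Phi$ is weak$^*$-continuous on $\BB$. Let $u\in B(\Gamma)$ be the restriction of $\Psi$ to $C^*(\Gamma)$. For $a\in\mA$, define $\Psi_a\in\mA^{**}$ by $\langle\Psi_a,T\rangle=\langle\Psi,a\cdot T\rangle$. Since
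\[\langle\Psi_a,\Phi\cdot T\rangle=\langle\Psi\Phi,a\cdot T\rangle,\]
$\Psi_a$ satisfies \eqref{C} and so lies in $\mA$. As $\langle\Psi_a,\lambda(f)\rangle=\int uaf$ for $f\in C_c(\Gamma)$, we get $\Psi_a=ua$. This holds for every $a$, which means that $\Psi=u$. If moreover $\Psi\in C^*(\Gamma)^\perp$, then $u=0$.

Finally, each $u\in B(\Gamma)$ is in the topological centre of $\uc(\Gamma)^*$, because $\langle u\Phi,a\cdot T\rangle=\langle\Phi,(ua)\cdot T\rangle$.
\end{proof}

\begin{notes}
The ideas of this section are known, and the proofs are given to keep the paper self-contained. Deriving centres from factorization is Neufang's method \cite{Ne04,Ne05}. Factorizations with several terms come from \cite{FNS}, and taking the factors in $C^*(\Gamma)^\perp$ comes from \cite{FG}. Lemma \ref{add}(2) is the argument behind the Mazur property of level $\eta$ for $A(\Gamma)$, due to Hu and Neufang \cite{HuNe}. The passage from $\Psi$ to the functionals $\Psi_a$ follows Lau and \"Ulger \cite{LaUl}.
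\end{notes}

\section{Norming representations and factorizations}\label{fact}

\begin{definition}
Let $F\subseteq\hG$ and $m\in\mathbb N$. We call $\pi\in\hG$ \emph{$m$-norming for $F$} if it has unit coefficients $v^1,\dots,v^m$ such that
\[\|a\|\le\sum_{k=1}^m\|v^ka\|\quad\text{for every }a\in\mA_F.\]
\end{definition}

\begin{lemma}\label{HB}
Let $(\pi_i)_{i\in I}$ be distinct elements of $\hG$, let $F_i\subseteq\hG$ for $i\in I$, and let $m\in\mathbb N$. Suppose that
\begin{enumerate}
\item[(a)] each $\pi_i$ is $m$-norming for $F_i$;
\item[(b)] the sets $F_i\otimes\pi_i$ are pairwise disjoint;
\item[(c)] $I$ is partitioned into sets $I_t$, $t<\kappa$, and each $I_t$ carries a free ultrafilter $p_t$ such that $\{i\in I_t:\sigma\in F_i\}\in p_t$ for every $\sigma\in\hG$.
\end{enumerate}
Then $VN(\Gamma)$ has the $\kappa$-factorization property.
\end{lemma}

\begin{proof}
Let $v_i^1,\dots,v_i^m$ be the coefficients given by (a), and let $(S_t)_{t<\kappa}$ be bounded. Give $\mA^m$ the sum norm, and consider its subspace of vectors
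\[x=\Bigl(\sum_{i}v_i^ka_i\Bigr)_{k=1}^m,\]
where $a_i\in\mA_{F_i}$ and only finitely many $a_i$ are non-zero. By \eqref{shift} and (b), the terms with different $i$ lie in disjoint parts of the $\ell^1$-direct sum $\mA$. So, by (a),
\[\|x\|=\sum_i\sum_k\|v_i^ka_i\|\ge\sum_i\|a_i\|.\]
Thus $x\mapsto\sum_t\sum_{i\in I_t}\langle S_t,a_i\rangle$ is a well defined bounded linear functional. A Hahn--Banach extension of it to $\mA^m$ gives $T_1,\dots,T_m\in VN(\Gamma)$ with
\begin{equation}\label{interp}
\sum_k\langle T_k,v_i^ka\rangle=\langle S_t,a\rangle\quad\text{whenever }i\in I_t\text{ and }a\in\mA_{F_i}.
\end{equation}

Let $\Phi_{tk}$ be the weak$^*$-limit of $v_i^k$ along $p_t$ in the unit ball of $\uc(\Gamma)^*$. For fixed $k$, the functions $v_i^k$ are orthogonal and bounded in $L^2(G)$. For $f\in C_c(\Gamma)$, Bessel's inequality applied to $\int_Hf(\cdot,h)\,dh$ shows that the numbers $\int_\Gamma v_i^kf$ are square summable. They tend to $0$ along the free ultrafilter $p_t$, and so $\Phi_{tk}\in\BB$.

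If $a\in\mA_\sigma$, then (c) and \eqref{interp} give
\[\sum_k\langle\Phi_{tk}\cdot T_k,a\rangle=\lim_{p_t}\sum_k\langle T_k,v_i^ka\rangle=\langle S_t,a\rangle .\]
The spaces $\mA_\sigma$ span a dense subspace of $\mA$, so $S_t=\sum_k\Phi_{tk}\cdot T_k$.
\end{proof}

The next proof replaces all the constructions of chains in \cite[Section 8]{FG}. It uses the fact that a union of fewer than $\eta$ finite sets has fewer than $\eta$ elements, which is true for every infinite cardinal $\eta$.

\begin{theorem}\label{greedy}
Let $P\subseteq\hG$ have cardinality $\eta$ and let $m\in\mathbb N$. Suppose that, for each finite $F\subseteq\hG$, all but finitely many elements of $P$ are $m$-norming for $F$. Then $VN(\Gamma)$ has the $\eta$-factorization property.
\end{theorem}

\begin{proof}
Let $I$ be the set of pairs $i=(t,F)$ with $t<\eta$ and $F\subseteq\hG$ finite, and put $F_i=F$. Since $|I|=\eta$, we may well-order $I$ so that each element has fewer than $\eta$ predecessors. Suppose that $\pi_j$ has been chosen for $j<i$. The set
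\[\bigcup_{j<i}\Bigl(\{\pi_j\}\cup\bigl(\overline{F_i}\otimes F_j\otimes\pi_j\bigr)\Bigr)\]
has fewer than $\eta$ elements, so we can pick $\pi_i\in P$ outside it which is $m$-norming for $F_i$. By \eqref{frob}, $F_i\otimes\pi_i$ misses $F_j\otimes\pi_j$ for all $j<i$. This gives (a) and (b) of Lemma \ref{HB}.

For (c), let $I_t$ be the set of pairs with first entry $t$. Its subsets $\{(t,F):\sigma\in F\}$, $\sigma\in\hG$, have the finite intersection property and empty intersection. Let $p_t$ be any ultrafilter containing them.
\end{proof}

\begin{notes}
The Hahn--Banach argument and the limits along ultrafilters in Lemma \ref{HB} are those of \cite[Section 4]{FG}. There the sets are required to increase along a chain, and the argument is run in $A(G)$. The recursion in Theorem \ref{greedy} is the analogue for $\hG$ of the familiar choice of disjoint translates of compact sets in a non-compact group, used for instance in \cite{Ne04} and \cite[Section 6]{FG}.
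\end{notes}

\section{Application I: The three classes of compact groups}\label{app1}

\subsection{Two sources of norming representations}

\begin{lemma}\label{row}
If $\pi\in\hG$ has dimension $m$, then it is $m$-norming for every $F\subseteq\hG$.
\end{lemma}

\begin{proof}
Let $v^1,\dots,v^m$ be the entries of a row of the unitary matrix $\pi$. Then $a=\sum_k\overline{v^k}\,(v^ka)$ for every $a\in\mA$, and $\|\overline{v^k}\|\le1$.
\end{proof}

\begin{lemma}\label{prod}
Let $L$ and $G_j$, $j\in J$, be compact groups, and let
\[q\colon\widetilde G=L\times\prod_{j\in J}G_j\to G\]
be a continuous surjective homomorphism. For each $j$, let $\pi_j\in\hG$ be non-trivial and such that $\pi_j\circ q$ depends only on the coordinate in $G_j$. Then the $\pi_j$ are distinct, and for each finite $F\subseteq\hG$ all but finitely many of them are $1$-norming for $F$.
\end{lemma}

\begin{proof}
The first claim holds because $G_j$ is the only factor on which $\pi_j\circ q$ is non-trivial. A finite-dimensional unitary group has a neighbourhood of the identity containing no non-trivial subgroup. Hence, for each $\sigma\in\hG$, the representation $\sigma\circ q$ depends on finitely many coordinates only. So for all but finitely many $j$, every $\sigma\circ q$ with $\sigma\in F$ is trivial on $G_j$. Fix such a $j$.

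Put $Q=q\times\mathrm{id}_H$, and let $R$ be the endomorphism of $\widetilde G\times H$ which replaces the coordinate in $G_j$ by the identity. Let $v$ be a unit coefficient of $\pi_j$ with $v(e)=1$, and let $a\in\mA_F$. Then $v\circ Q\circ R=1$ and $a\circ Q\circ R=a\circ Q$. Since $Q$ is onto,
\[\|a\|=\|a\circ Q\|=\|(va)\circ Q\circ R\|\le\|va\|.\qedhere\]
\end{proof}

\subsection{Topological centres}
For connected $G$ we use the classical structure theorem \cite[Theorem 9.24]{HM}. It provides a continuous surjective homomorphism $q\colon L\times\prod_{j\in J}G_j\to G$ with central kernel, where $L$ is compact, connected and abelian, and each $G_j$ is a simply connected simple compact Lie group. Let $X\subseteq\hG$ be the group of one-dimensional representations of $G$. The \emph{dual rank} of $G$, as defined in \cite{FG}, is $|J|$ plus the torsion-free rank of $X$.

\begin{theorem}[Filali and Galindo]\label{main}
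Let $G$ be a compact group with local weight $\eta$, and let $H$ be an amenable locally compact group with $w(H)\le\eta$. Assume one of the following:
\begin{enumerate}
\item[(i)] $G$ is non-metrizable and $\eta$ has uncountable cofinality;
\item[(ii)] $G$ is an infinite product $\prod_{\alpha<\eta}G_\alpha$ of non-trivial compact groups;
\item[(iii)] $G$ is connected and has infinite dual rank.
\end{enumerate}
Then
\begin{enumerate}
\item $A(G\times H)^{**}$ has topological centre $A(G\times H)$, so that $A(G\times H)$ is strongly Arens irregular;
\item $\uc(G\times H)^*$ has topological centre $B(G\times H)$;
\item $C^*(G\times H)^\perp$ has topological centre $\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{three} and \ref{greedy}, we only have to find $P$ and $m$.

(i) The set $\hG$ has $\eta$ elements and is split by dimension into countably many parts. One part $P$ must have $\eta$ elements, and Lemma \ref{row} applies to it.

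(ii) Let $P$ consist of one non-trivial irreducible representation of each factor, and apply Lemma \ref{prod} with $L$ trivial and $q$ the identity.

(iii) For each $j$, take a non-trivial irreducible representation of $G_j$ modulo its centre. Its pull-back to $L\times\prod_jG_j$ is trivial on $\ker q$, so it defines some $\pi_j\in\hG$ as in Lemma \ref{prod}. If $|J|=\eta$, take $P=\{\pi_j:j\in J\}$. If $|X|=\eta$, take $P=X$ and use Lemma \ref{row}.

One of these two cases must occur. Indeed, $\mu=\max\{|J|,|X|\}$ is infinite by hypothesis, and $\mu\le|\hG|=\eta$. For each $\sigma\in\hG$ we have $\sigma\circ q=\chi\otimes\tau$, where $\chi$ is a character of $L$ and $\tau$ is an irreducible representation of a finite product of the Lie groups $G_j$. There are at most $\mu$ possibilities for $\tau$. If $\sigma'\circ q=\chi'\otimes\tau$ with the same $\tau$, then $\chi'\overline\chi$ is trivial on $\ker q$, so $\sigma'\in X\otimes\sigma$. Therefore $\eta\le\mu\cdot|X|=\mu$.
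\end{proof}

\begin{notes}
Conclusions (1) and (2) go back to \cite{FNS} in case (i), and to \cite{LaLo05} in case (ii) for second countable $G\times H$. The remaining statements are from \cite{FG}. The bound $w(G_\alpha)\le\eta$ imposed there in case (ii) is automatic, since $w(G)=\eta$. The use of representations of one fixed dimension is due to \cite{FNS}, and the identity in Lemma \ref{row} and the diagonal coefficients of Lemma \ref{prod} also appear in \cite{FG}. Working on the cover $\widetilde G$ with the endomorphism $R$ is what allows us to treat (ii) and (iii) together, without normal supplements.
\end{notes}

\section{Application II: All non-metrizable compact groups}\label{app2}

The non-metrizable compact groups whose local weight has countable cofinality are left open in \cite[Final remarks 9.7]{FG}. Such a group may have fewer than $\eta$ representations of each dimension. To use a smaller supply of representations, we must allow the sets $F_i$ to be infinite.

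\begin{lemma}\label{thin}
Let $\kappa$ be infinite. If $\hG$ has $\kappa$ elements of the same dimension $m$, then $VN(\Gamma)$ has the $\kappa$-factorization property.
\end{lemma}

\begin{proof}
Choose recursively $\pi_\alpha\in\hG$ of dimension $m$, for $\alpha<\kappa$, so that
\begin{equation}\label{sidon}
\pi_\alpha\notin\pi_\beta\otimes\pi_\gamma\otimes\overline{\pi_\delta}\quad\text{for all }\beta,\gamma,\delta<\alpha.
\end{equation}
Fewer than $\kappa$ representations are excluded at each step. Taking $\beta=\gamma=\delta$ shows that the $\pi_\alpha$ are distinct.

Each $\tau\in\hG$ lies in $\pi_\alpha\otimes\overline{\pi_\beta}$ for only finitely many pairs $\alpha>\beta$. For if $\tau$ also lay in $\pi_\gamma\otimes\overline{\pi_\delta}$ with $\alpha>\gamma>\delta$, then $\pi_\alpha\in\tau\otimes\pi_\beta$ would contradict \eqref{sidon}. So $\tau$ determines $\alpha$, and then $\pi_\beta$ belongs to the finite set $\overline\tau\otimes\pi_\alpha$. By conjugation, the same finiteness holds for pairs $\alpha<\beta$. Now
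\begin{equation}\label{meet}
(\sigma\otimes\pi_\alpha)\cap(\sigma'\otimes\pi_\beta)\ne\varnothing
\end{equation}
holds exactly when $\pi_\alpha\otimes\overline{\pi_\beta}$ meets the finite set $\overline\sigma\otimes\sigma'$. Hence, for fixed $\sigma$ and $\sigma'$, only finitely many pairs $\alpha\ne\beta$ satisfy \eqref{meet}.

Make $\hG$ into a graph by joining $\sigma$ and $\sigma'$ when \eqref{meet} holds for some $\alpha,\beta$. By \eqref{frob} each vertex has at most $\kappa$ neighbours, so each component has at most $\kappa$ vertices. Well-order each component so that every vertex has fewer than $\kappa$ predecessors. Write $\sigma'\preceq\sigma$ if $\sigma'$ equals $\sigma$ or precedes it in its component, and put
\[F_\alpha=\{\sigma\in\hG:\text{\eqref{meet} fails for all $\beta\ne\alpha$ and all $\sigma'\preceq\sigma$}\}.\]
Joined vertices are comparable, so the sets $F_\alpha\otimes\pi_\alpha$ are pairwise disjoint. By the previous paragraph, each $\sigma$ lies outside $F_\alpha$ for fewer than $\kappa$ values of $\alpha$.

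Partition $\kappa$ into $\kappa$ sets $I_t$ of cardinality $\kappa$, and take on each $I_t$ an ultrafilter all of whose members have cardinality $\kappa$. Then Lemmas \ref{row} and \ref{HB} apply.
\end{proof}

\begin{theorem}\label{nonmet}
Let $G$ be a compact group with infinitely many irreducible representations of the same dimension, for instance any non-metrizable compact group. Let $H$ be an amenable locally compact group with $w(H)\le w(G)$. Then the three conclusions of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
If $\eta$ is countable or has uncountable cofinality, then $\hG$ has $\eta$ elements of the same dimension, and Lemma \ref{thin} and Theorem \ref{three} apply.

Suppose then that $\eta$ is uncountable and has countable cofinality. For every infinite $\kappa<\eta$, some dimension occurs at least $\kappa$ times in $\hG$, as otherwise $|\hG|\le\kappa$. Let $\Psi$ satisfy \eqref{C}. By Lemmas \ref{thin} and \ref{add}(1), $\Psi$ is additive on every family of fewer than $\eta$ orthogonal projections, and in particular on countable families. A family of $\eta$ orthogonal projections can be partitioned into countably many subfamilies $(E_j)_{j\in J_n}$ with $|J_n|<\eta$. Hence
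\[\Bigl\langle\Psi,\sum_jE_j\Bigr\rangle=\sum_n\Bigl\langle\Psi,\sum_{j\in J_n}E_j\Bigr\rangle=\sum_n\sum_{j\in J_n}\langle\Psi,E_j\rangle .\]
So $\Psi\in\mA$ by Lemma \ref{add}(2), and Theorem \ref{three} finishes the proof.
\end{proof}

\begin{finalremarks}
(1) To our knowledge, Theorem \ref{nonmet} is new when $w(G)$ is uncountable with countable cofinality. Together with Theorem \ref{main}(ii), it covers every infinite product of non-trivial compact groups, whatever the weights of the factors.

(2) The proof of Theorem \ref{main}(iii) used only that $J$ or $X$ is infinite. Our arguments say nothing about semisimple compact Lie groups such as $SU(3)$.

(3) The paper \cite{FG} also studies ideals and right cancellation in second duals, and convolution algebras. We have not revisited those results.
\end{finalremarks}

\begin{thebibliography}{99}

\bibitem{Arens} R. Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

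\bibitem{DaLa} H. G. Dales and A. T.-M. Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005), no. 836.

\bibitem{Eymard} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FG} M. Filali and J. Galindo, \emph{$\ell^1$-bases, algebraic structure and strong Arens irregularity of Banach algebras in harmonic analysis}, arXiv:2412.15029 (2024).

\bibitem{FNS} M. Filali, M. Neufang and M. Sangani Monfared, \emph{Weak factorizations of operators in the group von Neumann algebras of certain amenable groups and applications}, Math. Ann. \textbf{351} (2011), 935--961.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis II}, Springer, Berlin, 1970.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, 2nd ed., de Gruyter, Berlin, 2006.

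\bibitem{Hu} Z. Hu, \emph{On the set of topologically invariant means on the von Neumann algebra $VN(G)$}, Illinois J. Math. \textbf{39} (1995), 463--490.

\bibitem{HuNe} Z. Hu and M. Neufang, \emph{Decomposability of von Neumann algebras and the Mazur property of higher level}, Canad. J. Math. \textbf{58} (2006), 768--795.

\bibitem{KaLa} E. Kaniuth and A. T.-M. Lau, \emph{Fourier and Fourier--Stieltjes algebras on locally compact groups}, Math. Surveys Monogr. 231, Amer. Math. Soc., Providence, RI, 2018.

\bibitem{LaLo88} A. T.-M. Lau and V. Losert, \emph{On the second conjugate algebra of $L^1(G)$ of a locally compact group}, J. London Math. Soc. \textbf{37} (1988), 464--470.

\bibitem{LaLo93} A. T.-M. Lau and V. Losert, \emph{The $C^*$-algebra generated by operators with compact support on a locally compact group}, J. Funct. Anal. \textbf{112} (1993), 1--30.

\bibitem{LaLo05} A. T.-M. Lau and V. Losert, \emph{The centre of the second conjugate algebra of the Fourier algebra for infinite products of groups}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 27--39.

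\bibitem{LaUl} A. T.-M. Lau and A. \"Ulger, \emph{Topological centers of certain dual algebras}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1191--1212.

\bibitem{Losert} V. Losert, \emph{The centre of the bidual of Fourier algebras (discrete groups)}, Bull. Lond. Math. Soc. \textbf{48} (2016), 968--976.

\bibitem{Ne04} M. Neufang, \emph{A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis}, Arch. Math. \textbf{82} (2004), 164--171.

\bibitem{Ne05} M. Neufang, \emph{On a conjecture by Ghahramani--Lau and related problems concerning topological centres}, J. Funct. Anal. \textbf{224} (2005), 217--229.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
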